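\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pc}{\operatorname{pc}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The number of pieces in measurable equidecompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grabowski, M\'ath\'e and Pikhurko proved that two subsets of a cube in $\R^n$, $n\ge3$, of the same Lebesgue measure are equidecomposable with measurable pieces, provided that finitely many copies of each set cover the cube. We find the worst-case number of pieces up to a constant factor: if $k$ copies cover the cube, then $O(k^2)$ pieces suffice, and this order is attained by polyhedra. For sets that contain a unit ball and lie in a ball of radius $R$, the worst case is $R^n$ up to a power of $\log R$. We also show that a ball and a cube of the same volume in $\R^3$ are equidecomposable with $1162$ measurable pieces. The earlier estimate was $20^{10^{10}}$.
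\end{abstract}

\section{Introduction}

This paper is about how many pieces a measurable equidecomposition requires. We state the general result first, and then two settings in which fewer pieces are enough.

\subsection{The general bound in $\R^n$}

All isometries below preserve orientation, and $\mu$ denotes Lebesgue measure. For $A,B\subseteq\R^n$, let $\pc(A,B)$ be the least $m$ for which $A$ has a partition into $m$ measurable sets whose images under suitable isometries partition $B$. If there is such an $m$, then $A$ and $B$ are \emph{measurably equidecomposable}. We say that $A$ \emph{$k$-covers} a set $X$ if $X$ lies in the union of $k$ isometric copies of $A$.

Our starting point is the following measurable counterpart of the theorem of Banach and Tarski~\cite{BT}.

\begin{theorem}[Grabowski, M\'ath\'e and Pikhurko {\cite[Theorem~1.2]{GMP}}]\label{th:GMP}
Let $n\ge3$. Let $A$ and $B$ be measurable subsets of a cube in $\R^n$ with $\mu(A)=\mu(B)$, each of which $k$-covers the cube for some $k$. Then $A$ and $B$ are measurably equidecomposable.
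\end{theorem}

If $A$ satisfies these assumptions, then those on $B$ are also necessary. The proof in~\cite{GMP} is effective, but the bounds are enormous. For a ball and a cube in $\R^3$ it leads to the estimate $20^{10^{10}}$. The authors note that they see no way to get reasonable upper bounds and know no non-trivial lower bounds \cite[Remarks~1.3(iv) and~7.5]{GMP}.

Related work has mostly concerned the regularity of the pieces. Laczkovich's circle squaring~\cite{La}, and its extension to sets with small boundary, can be done with measurable pieces~\cite{GMP17}, Borel pieces~\cite{MU17} and pieces of low Borel complexity~\cite{MNP,UVW}. Slutsky~\cite{Sl} has solved the Borel version of the Ruziewicz problem, which was left open in~\cite{GMP}. As for the number of pieces, Marks and Unger~\cite{MU25} have announced that the circle can be squared with $9216$ pieces. The circle squaring methods depend on the size of the boundaries, and we know of no earlier polynomial bound in the setting of Theorem~\ref{th:GMP}.

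Our main result is the sharp quantitative form of Theorem~\ref{th:GMP}.

\begin{theorem}\label{th:main}
For every $n\ge3$ there are $c,C>0$ such that the following holds for all integers $k\ge1$.
\begin{enumerate}[(i),nosep]
\item If $A$ and $B$ are measurable subsets of a cube in $\R^n$ with $\mu(A)=\mu(B)$, each of which $k$-covers the cube, then $\pc(A,B)\le Ck^2$.
\item There are such sets with $\pc(A,B)\ge ck^2$, where $A$ is a box and $B$ is a finite union of closed cubes. The lower bound remains valid if null sets may be discarded.
\end{enumerate}
\end{theorem}

\subsection{Sets with non-empty interior}

Suppose that $A$ and $B$ each contain a unit ball and lie in a ball of radius $R$. Then Theorem~\ref{th:main} gives $O(R^{2n})$ pieces. The correct exponent is half of this, still with no assumption on the boundaries.

\begin{theorem}\label{th:interior}
For every $n\ge3$ there are $c,C>0$ such that the following holds for all $R\ge3$. If $A,B\subseteq\R^n$ are measurable sets of the same measure, each containing a unit ball and contained in a ball of radius $R$, then
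$$\pc(A,B)\le CR^n(\log R)^C.$$
Some such pairs have $\pc(A,B)\ge cR^n$.
\end{theorem}

For the test case considered in~\cite{GMP}, a separate argument gives an explicit bound.

\begin{theorem}\label{th:ball}
A closed ball and a closed cube of the same volume in $\R^3$ are measurably equidecomposable with at most $1162$ pieces.
\end{theorem}

\subsection{Expansion with few isometries}

As in~\cite{GMP}, the pieces come from the matching theorem of Lyons and Nazarov~\cite{LN}. The task is therefore to build an expanding graph between $A$ and $B$ from few isometries. We also take from~\cite{GMP} the idea of applying the rotations of Lubotzky, Phillips and Sarnak~\cite{LPS} on each sphere of a foliation. We use $n$ foliations at once. An inequality of Loomis--Whitney type shows that a small set cannot be concentrated on the leaves of all of them, so that $O(d)$ isometries expand small sets by a factor $d$. Larger sets are treated by an uncrossing argument.

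For Theorem~\ref{th:interior} we have to map small subsets of $k$ cubes into one cube without losing measure. We do so in $O(\log\log k)$ rounds, each combining a spectral estimate with a finite random graph. Combinations of this kind are familiar from the construction of finite expanders~\cite{AC,CRVW}, and so is repeated condensing~\cite{RSW}.

The proof of Theorem~\ref{th:ball} needs no spectral gap on the sphere. It uses a Fourier argument in the style of Gabber and Galil~\cite{GG}, applied to eight rotations with denominator $7$. The use of the $p$-adic behaviour of rational rotations goes back to Linnik (see~\cite{EMV}) and to Margulis~\cite{Ma}.

\subsection{Organisation of the paper}

Section~\ref{se:aux} states the results that we quote, together with three simple lemmas. Section~\ref{se:exp} constructs the expanding sets of isometries. The two parts of Theorem~\ref{th:main} are proved in Section~\ref{se:main}. Theorems~\ref{th:interior} and~\ref{th:ball} are proved in Sections~\ref{se:interior} and~\ref{se:ball}. Section~\ref{se:end} says what remains open.

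\section{Notation and auxiliary results}\label{se:aux}

Fix $n\ge3$ and let $D:=[0,1]^n$. Constants, including those in the $O$-notation, may depend on $n$. We write $[k]:=\{1,\dots,k\}$, and $e_1,\dots,e_n$ is the standard basis. For a set $S$ of isometries, let $S.Y:=\bigcup_{s\in S}s.Y$.

Given $A,B\subseteq\R^n$, let $G_S$ be the bipartite graph whose parts are (disjoint copies of) $A$ and $B$, with $x\in A$ adjacent to $y\in B$ when $y\in S.\{x\}$. The neighbourhood of $Y\subseteq A$ is $N_S(Y)=S.Y\cap B$, and that of $Y\subseteq B$ is $N_S(Y)=S^{-1}.Y\cap A$.

We quote four results.

\begin{theorem}[Lyons and Nazarov \cite{LN}; see {\cite[Theorem~3.3]{GMP}}]\label{th:LN}
Let $A,B$ be Borel sets with $0<\mu(A)=\mu(B)<\infty$, and let $S$ be finite. Suppose that there is $c>0$ such that every measurable subset $Y$ of either part of $G_S$ satisfies
\begin{equation}\label{eq:LN}
\mu(N_S(Y))>\mu(A)/2\qquad\text{or}\qquad\mu(N_S(Y))\ge(1+c)\,\mu(Y).
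\end{equation}
Then $G_S$ has a Borel matching that covers almost every vertex.
\end{theorem}

By passing to a subset of $Y$, it is enough to check \eqref{eq:LN} when $\mu(Y)\le\mu(A)/2$.

\begin{theorem}[Lubotzky, Phillips and Sarnak \cite{LPS}]\label{th:LPS}
Let $q-1$ be a prime congruent to $1$ modulo $4$. There are $g_1,\dots,g_q\in\SO(3)$ such that $\|\sum_jg_j.f\|_2\le2\sqrt{q-1}\,\|f\|_2$ for all $f\in L^2(\mathbb S^2)$ of mean zero.
\end{theorem}

\begin{theorem}[Finner \cite{Fi}, Bollob\'as and Thomason \cite{BoT}]\label{th:LW}
For $i\in[n]$, let $\pi_i\colon\R^n\to\R^{n-2}$ delete the coordinates $i$ and $i+1$ (modulo $n$). Then every bounded Borel set $X\subseteq\R^n$ satisfies $\mu(X)^{n-2}\le\prod_{i=1}^n\operatorname{vol}_{n-2}(\pi_i(X))$.
\end{theorem}

The last one says, in a weak form, that $D$ is a domain of expansion. We use it only for constant~$y$.

\begin{theorem}[{\cite[Theorem~1.11]{GMP}}]\label{th:DE}
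For every $y>0$ there is a finite set $P_y$ of isometries such that $\mu(P_y.Y\cap D)>3/4$ for all measurable $Y\subseteq D$ with $\mu(Y)\ge y$.
\end{theorem}

We say that $G_S$ satisfies \emph{Hall's condition} if $|N_S(F)|\ge|F|$ for every finite subset $F$ of either part. The next lemma follows \cite[Proposition~3.4]{GMP}.

\begin{lemma}\label{lm:match}
Let $A,B$ be measurable with $0<\mu(A)=\mu(B)<\infty$, and let $S$ be finite. If $G_S$ satisfies Hall's condition and \eqref{eq:LN} holds for some $c>0$, then $\pc(A,B)\le|S|$.
\end{lemma}

\begin{proof}
Every null set lies in a Borel null set that is invariant under the countable group generated by $S$. Choose such a set $X$ so that $A\setminus X$ and $B\setminus X$ are Borel. By Theorem~\ref{th:LN}, after enlarging $X$, there is a Borel perfect matching between these two sets. By the Hall--Rado theorem, the locally finite graph $G_S$ has a perfect matching, which we use inside $X$. Now partition $A$ according to the first element of $S$ that takes a point to its partner. Each piece is a Borel set together with a subset of $X$.
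\end{proof}

\begin{lemma}\label{lm:finite}
Let $D'$ be a closed cube and let $S$ be finite. Suppose that $\mu(S.Y\cap D)\ge d\,\mu(Y)$ for all $Y\subseteq D'$ of sufficiently small measure. Then $|S.F\cap D|\ge2^{-n}d\,|F|$ for every finite $F\subseteq D'$.
\end{lemma}

\begin{proof}
Let $Y$ consist of the points of $D'$ within distance $\eps$ of $F$, and let $v$ be the volume of a ball of radius $\eps$. For small $\eps$ we have $\mu(Y)\ge2^{-n}v|F|$. Since $D$ is closed, we also have $\mu(S.Y\cap D)\le v\,|S.F\cap D|$.
\end{proof}

The following is the classical exhaustion argument, with the steps counted.

\begin{lemma}\label{lm:greedy}
Let $X,X'$ be subsets of equal measure of a cube of volume $v$, and let $\delta>0$. After removing a set of measure at most $\delta$ from each, they are measurably equidecomposable by at most $2^nv/\delta$ translations.
\end{lemma}

\begin{proof}
Suppose that the parts not yet matched have measure $u>0$. By Fubini's theorem, some translate of the first meets the second in measure at least $u^2/(2^nv)$. Matching this intersection increases $1/u$ by at least $1/(2^nv)$. Initially $1/u\ge1/v$, so $\lfloor2^nv/\delta\rfloor$ steps suffice.
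\end{proof}

\section{Small expanding sets of isometries}\label{se:exp}

\begin{lemma}\label{lm:spread}
There are $c_0>0$ and a finite set $V$ of translations, containing the identity, with the following property. For every $q$ as in Theorem~\ref{th:LPS} there are isometries $g_{ij}$, $i\in[n]$, $j\in[q]$, with $g_{ij}.D\subseteq V.D$, such that every measurable $Y\subseteq D$ with $\mu(Y)\le c_0q^{-n/2}$ has a measurable partition $Y=Y_1\sqcup\dots\sqcup Y_n$ satisfying
\begin{equation}\label{eq:spread}
\Big\|\sum_{j=1}^q\one_{g_{ij}.Y_i}\Big\|_2\le8\sqrt{q\,\mu(Y)}\qquad\text{for all }i\in[n].
\end{equation}
\end{lemma}

\begin{proof}
Let $o_i:=e_i-e_n$ for $i<n$ and $o_n:=-e_n$. These points are affinely independent and lie in the hyperplane $x_n=-1$. The map
$$\Phi(x):=(|x-o_1|^2,\dots,|x-o_n|^2)$$
is injective on $D$, and its Jacobian there has absolute value $2^n(x_n+1)\ge1$.

Let $L_i$ be the affine hull of the $n-2$ points $o_l$ with $l\not\equiv i,i+1\pmod n$. It has codimension $3$, so the isometries that fix it pointwise form a group $K_i\cong\SO(3)$. Let $g_{i1},\dots,g_{iq}\in K_i$ be the rotations from Theorem~\ref{th:LPS}. The sets $K_i.D$ are bounded, so $V$ can be chosen independently of $q$. Let $E_if$ be the average of $f\in L^2(\R^n)$ over $K_i$. Applying Theorem~\ref{th:LPS} on every orbit of $K_i$ and integrating, we get
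\begin{equation}\label{eq:leaf}
\Big\|\sum_{j=1}^qg_{ij}.f\Big\|_2^2\le q^2\|E_if\|_2^2+4q\|f\|_2^2.
\end{equation}

We may assume that $Y$ is Borel. The set $W_i:=\{x: E_i\one_Y(x)>1/q\}$ is $K_i$-invariant and has measure at most $q\mu(Y)$. We claim that $Y':=Y\cap W_1\cap\dots\cap W_n$ has measure at most $\mu(Y)/2$.

An orbit of $K_i$ is determined by its orthogonal projection $z\in L_i$ and its radius $t$. In these $n-2$ coordinates, $\mu$ becomes $4\pi t^2\,dt\,dz$. The orbits that meet $D$ have $t\ge1$, and their coordinates lie in a bounded region. Also, $\pi_i\circ\Phi$ is a Lipschitz function of $(z,t)$ on this region, because its components are $|z-o_l|^2+t^2$. Hence $\operatorname{vol}_{n-2}(\pi_i(\Phi(Y')))=O(\mu(W_i))$. By Theorem~\ref{th:LW},
$$\mu(Y')\le\mu(\Phi(Y'))=O\big((q\mu(Y))^{n/(n-2)}\big)=O\big(c_0^{2/(n-2)}\big)\,\mu(Y).$$
This proves the claim if $c_0$ is small enough.

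Split $Y\setminus Y'$ into Borel sets $X_i\subseteq Y\setminus W_i$, $i\in[n]$. Then $E_i\one_{X_i}\le1/q$ everywhere, so $\|E_i\one_{X_i}\|_2^2\le\mu(Y)/q$. By~\eqref{eq:leaf}, we have $\|\sum_j\one_{g_{ij}.X_i}\|_2\le\sqrt{5q\mu(Y)}$. Repeat the construction with $Y'$ in place of $Y$, and so on. Let $Y_i$ be the union of all the resulting sets $X_i$, and add the remaining null set to $Y_1$. Now \eqref{eq:spread} follows from $\sqrt5\sum_{t\ge0}2^{-t/2}<8$.
\end{proof}

By the prime number theorem for arithmetic progressions, for every $x\ge1$ there is an admissible $q\ge x$ with $q=O(x)$.

\begin{lemma}\label{lm:base}
There is $C_0\ge1$ such that for every real $m\ge1$ there is a set $Q_m$ of at most $C_0m$ isometries with $\mu(Q_m.Y\cap D)\ge m\,\mu(Y)$ for all measurable $Y\subseteq D$ with $\mu(Y)\le m^{-n/2}/C_0$.
\end{lemma}

\begin{proof}
Take an admissible $q\ge64n^2|V|m$ with $q=O(m)$, and let $Q_m$ consist of all $v^{-1}g_{ij}$ with $v\in V$. Some part $Y_i$ in Lemma~\ref{lm:spread} has measure at least $\mu(Y)/n$. By \eqref{eq:spread} and the Cauchy--Schwarz inequality, $\bigcup_jg_{ij}.Y_i$ has measure at least $q\mu(Y)/(64n^2)$. At least a $1/|V|$ fraction of it lies in $v.D$ for a single $v\in V$.
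\end{proof}

Iteration extends the range of this lemma.

\begin{prop}\label{pr:exp}
For every $\eps>0$ there is $C_\eps\ge1$ such that the following holds for all $d\ge1$.
\begin{enumerate}[(i),nosep]
\item There is a set $Q$ of at most $C_\eps d$ isometries such that $\mu(Q.Y\cap D)\ge d\,\mu(Y)$ for all measurable $Y\subseteq D$ with $\mu(Y)\le d^{-1-\eps}/C_\eps$.
\item There is a set $P$ of at most $C_\eps d^{1+\eps}$ isometries such that $\mu(P.Y\cap D)>1/2$ for all measurable $Y\subseteq D$ with $\mu(Y)\ge1/d$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), let $t:=\lceil n/(2\eps)\rceil$ and $m:=d^{1/t}$. Let $Q:=Q_m^t$ be the set of products of $t$ elements of $Q_m$, so that $|Q|\le C_0^td$. If $C_\eps\ge C_0$, then $d\mu(Y)\le d^{-\eps}/C_0\le m^{-n/2}/C_0$. So we can apply Lemma~\ref{lm:base} $t$ times, passing after the $i$-th application to a subset of measure exactly $m^i\mu(Y)$.

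For (ii), fix $m\ge2$ with $m^\eps\ge C_0$, and let $y:=m^{-n/2}/C_0$. Every measurable $Y\subseteq D$ satisfies $\mu(Q_m.Y\cap D)\ge\min(m\mu(Y),y)$. Thus we can take $P:=P_yQ_m^t$ with $t:=\lceil\log_md\rceil$. This set has at most $|P_y|(md)^{1+\eps}$ elements.
\end{proof}

Let $P$ and $P'$ be the sets given by (ii) for $d$ and $d'$. Any two subsets of $D$ of measure greater than $1/2$ intersect. Hence, for measurable $Y,Z\subseteq D$,
\begin{equation}\label{eq:join}
\mu(Y)\ge1/d\ \text{ and }\ \mu(Z)\ge1/d'\quad\Longrightarrow\quad(P')^{-1}P.Y\cap Z\ne\emptyset.
\end{equation}

\begin{remark}
It is asked in \cite[Section~9]{GMP} for reasonable bounds on the size of an $\eta$-expanding set for the cube. This is a set $S$ with $\mu(S.Y\cap D)\ge\min(1-\eta,\mu(Y)/\eta)$ for all measurable $Y\subseteq D$. Using (i) for small $Y$ and \eqref{eq:join} for the other $Y$, we obtain such a set of size at most $\eta^{-2-o(1)}$. The estimates in~\cite{GMP} are exponential in a power of $1/\eta$.
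\end{remark}

\section{Proof of Theorem~\ref{th:main}}\label{se:main}

We may assume that the cube is $D$.

\subsection{From small sets to all sets}

If all small sets expand, then the sets that fail to expand are organised around a few ``atoms''. It is then enough to join the atoms to each other.

\begin{lemma}\label{lm:finish}
Let $A,B\subseteq D$ have the same measure $\alpha$, let $0<\eta\le\alpha$, and put $M:=\lceil\alpha/\eta\rceil$. Let $S_0$ be a finite set of isometries such that $\mu(N_{S_0}(Y))\ge2\mu(Y)$ for all measurable $Y$ in either part with $\mu(Y)\le\eta$. Then we can add at most $36\cdot2^nM^2/\eta$ translations to $S_0$ so that the resulting set $S$ satisfies \eqref{eq:LN} for some $c>0$.
\end{lemma}

\begin{proof}
Let $\delta:=\eta/(20M^2)$. Let $S_1$ consist of $S_0$ and the translations given by Lemma~\ref{lm:greedy} for $A$, $B$ and $\delta$. For a measurable subset $Y$ of either part, define
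$$\sigma(Y):=\mu(N_{S_1}(Y))-\mu(Y)+\delta.$$
The added translations ensure that $\sigma\ge0$. The function $\sigma$ is submodular on each part, and therefore
\begin{equation}\label{eq:sub}
\sigma(Y\cap Y')\le\sigma(Y)+\sigma(Y').
\end{equation}
Also, $\mu(Y)\le\sigma(Y)$ whenever $\mu(Y)\le\eta$. Call $Y$ \emph{tight} if $\mu(Y)\ge\eta$ and $\sigma(Y)\le2\delta$.

\begin{claim}\label{cl:atoms}
Each part has fewer than $2M$ subsets $X_i$ of measure $\eta$ such that every tight subset $Y$ of that part satisfies $\mu(X_i\setminus Y)\le\eta/3$ for some $i$.
\end{claim}

\begin{proof}[Proof of Claim]
We work in one part. Call $W$ an \emph{atom} if $\mu(W)\ge\eta$ and every tight $Y$ satisfies
$$\mu(W\setminus Y)\le\eta/3\qquad\text{or}\qquad\mu(W\cap Y)\le8M\delta.$$

Every tight set contains an atom. Indeed, start with $W$ equal to this set. While there is a tight $Y$ with $\mu(W\setminus Y)>\eta/3$ and $\mu(W\cap Y)\ge\eta$, replace $W$ by $W\cap Y$. Each step removes measure more than $\eta/3$, so we stop at an intersection $W$ of at most $3M$ tight sets. If now $Y$ is tight and $\mu(W\setminus Y)>\eta/3$, then $\mu(W\cap Y)<\eta$. By~\eqref{eq:sub}, it follows that $\mu(W\cap Y)\le\sigma(W\cap Y)\le2\delta(3M+1)\le8M\delta$.

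We choose atoms $W_1,W_2,\dots$ one at a time. If some tight $Y$ has $\mu(W_i\setminus Y)>\eta/3$ for all atoms chosen so far, we choose the next atom inside $Y$. Any two chosen atoms then meet in measure at most $8M\delta$. The union of $2M$ of them would have measure at least $2M\eta-16M^3\delta>M\eta\ge\alpha$, so the process stops earlier. Let $X_i$ be any subset of $W_i$ of measure $\eta$.
\end{proof}

Let $X_i\subseteq A$ and $X'_j\subseteq B$ be the sets from the claim. Obtain $S$ from $S_1$ by adding, for all $i$ and $j$, the translations given by Lemma~\ref{lm:greedy} for $X_i$, $X'_j$ and $\eta/4$. In total we have added at most $2^n/\delta+4M^2\cdot2^{n+2}/\eta=36\cdot2^nM^2/\eta$ translations. Since $\frac14+\frac13+\frac13<1$, every tight subset of $A$ is joined to every tight subset of $B$ by an edge of $G_S$.

We check \eqref{eq:LN} with $c:=\delta/\alpha<1$. Suppose that it fails for $Y$, say $Y\subseteq A$, with $\mu(Y)\le\alpha/2$. Then $\mu(Y)>\eta$ and $\mu(N_S(Y))\le\mu(Y)+\delta$, so $Y$ is tight. The set $Z:=B\setminus N_S(Y)$ has measure at least $\alpha/2>\eta$. Its neighbourhood avoids $Y$, so
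$$\mu(N_{S_1}(Z))\le\alpha-\mu(Y)\le\mu(Z)+\delta.$$
Thus $Z$ is tight as well. But no edge of $G_S$ joins $Y$ to $Z$, a contradiction.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
Let $T_A$ and $T_B$ be sets of at most $k$ isometries with $D\subseteq T_A.A$ and $D\subseteq T_B.B$. Note that $\alpha:=\mu(A)\ge1/k$. Let $Q$ be given by Proposition~\ref{pr:exp}(i) for $\eps:=1/20$ and $d:=2^nk$. Define
$$\eta:=d^{-1-\eps}/C_\eps\le\alpha\qquad\text{and}\qquad S_0:=T_B^{-1}Q\cup Q^{-1}T_A.$$
Then $|S_0|=O(k^2)$ and $1/\eta=O(k^{1.05})$.

Let $Y\subseteq A$ have measure at most $\eta$. For some $t\in T_B$, the set $t.B$ contains at least a $1/k$ fraction of $Q.Y\cap D$. Hence $\mu(N_{S_0}(Y))\ge\mu(t^{-1}Q.Y\cap B)\ge2^n\mu(Y)$. For finite $F\subseteq A$, Lemma~\ref{lm:finite} gives $|Q.F\cap D|\ge k|F|$, and in the same way $|N_{S_0}(F)|\ge|F|$. Subsets of $B$ are treated symmetrically. By Lemma~\ref{lm:match}, it remains to achieve \eqref{eq:LN} by adding $O(k^2)$ isometries.

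\smallskip\noindent\textbf{Case 1.} $\alpha\le k^{-3/4}$. Lemma~\ref{lm:finish} does this with $O(\alpha^2/\eta^3)=O(k^{1.65})$ translations.

\smallskip\noindent\textbf{Case 2.} $\alpha>k^{-3/4}$. Let $P$ and $P'$ be given by Proposition~\ref{pr:exp}(ii) for $1/\eta$ and $2/\alpha$. Add the elements of $(P')^{-1}P$ and their inverses. Their number is $O((\eta\alpha)^{-1.05})=O(k^{1.89})$. If $\mu(Y)\ge\eta$, then by \eqref{eq:join} the points of the other part that are not adjacent to $Y$ have measure less than $\alpha/2$. So \eqref{eq:LN} holds with $c=1$.
\end{proof}

\subsection{The lower bound}

Our set $B$ is random, subject to meeting every translate of a fixed finite pattern. This constraint makes it cover the cube. Half of the pattern is a Sidon set, which forces an equidecomposition to spend about $k$ isometries on each place where it can be sure to meet $B$. The other half is a very short arithmetic progression, which ensures that each such place receives only about a $1/k$ fraction of a suitable small set.

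\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
For bounded $k$ we can take $A=B=D$, so let $k$ be large. Put $\ell:=2\lfloor k/8\rfloor$ and $m:=\lfloor\ell^2/2^{n+3}\rfloor$. We construct sets that need more than $m$ pieces.

Fix an integer $L_0$ with $2^{L_0-1}>(L_0\ell)^mL_0^n$. Let $\gamma:=2^{-\ell-1}$, and let $\eps$ be a power of $2$ with $L_0\ell\eps\le\gamma/10$. Define
$$F:=\{2^i\gamma e_1: i\in[\ell]\},\qquad J:=\{j\eps e_1: 0\le j<\ell\},\qquad H:=F\cup J.$$
Finally, let $\delta<\eps$ be a sufficiently small power of $2$. In this proof, implied constants may depend on all the parameters above except $\delta$. The half-open cubes of the grids $\delta\Z^n$ and $\gamma\Z^n$ are called \emph{cells} and \emph{blocks}, respectively. A \emph{pattern} is a set of $2\ell$ cells of the form $u+H$, where $u$ is a cell.

\begin{claim}\label{cl:violator}
For every non-empty set $S$ of at most $m$ isometries there is a set $Y$ within distance $\gamma/5$ of the origin, which is a non-empty union of $O(1)$ balls of radius $O(\delta)$ and has the following property. For $x\in\R^n$, let $X(x)$ be the set of cells at distance at most $\delta$ from $S.(x+Y)$. Then there is $Z(x)\subseteq X(x)$ with $|Z(x)|\,\delta^n\le\mu(Y)/2$ such that $X(x)\setminus Z(x)$ contains no pattern.
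\end{claim}

\begin{proof}[Proof of Claim]
Let $r_s$ be the linear part of $s\in S$. Let $Y_1$ be the closed $2\sqrt n\delta$-neighbourhood of $\bigcup_sr_s^{-1}J$, and let $Y_L$ be the Minkowski sum of $L$ copies of $Y_1$. Then $Y_L$ is a union of at most $(L\ell)^m$ balls of radius $2\sqrt nL\delta$. For $L\le L_0$ it lies within distance $\gamma/5$ of the origin. By the choice of $L_0$, some $L<L_0$ satisfies $\mu(Y_{L+1})\le2\mu(Y_L)$. Put $Y:=Y_L$.

Fix $x$, and let $X_s$ be the set of cells at distance at most $\delta$ from $s.(x+Y)$. All cells of $X_s+J$ lie in $s.(x+Y_{L+1})$. Hence
\begin{equation}\label{eq:folner}
|X_s+J|\,\delta^n\le2\mu(Y),
\end{equation}
and the cells of $X_s$ lie in at most $2^n$ blocks. Let the \emph{weight} $w(b)$ of a block $b$ be the number of $s$ such that $b$ contains a cell of $X_s$. The total weight is at most $2^nm\le\ell^2/8$.

Call $b$ \emph{active} if all $\ell$ blocks of $b+F$ have positive weight. The non-zero differences of elements of $F$ are distinct, so two different sets $b+F$ share at most one block. If there were $\ell/2$ active blocks, the total weight would exceed $\ell^2/4$. So there are fewer, and for every active $b$ more than $\ell/2$ blocks of $b+F$ belong to $b'+F$ for no other active $b'$. Let $b+f_b$ have the least weight among these. Then
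\begin{equation}\label{eq:weights}
\sum_{b\text{ active}}w(b+f_b)\le\frac2\ell\cdot\frac{\ell^2}8=\frac\ell4.
\end{equation}

Suppose that $u+H\subseteq X(x)$. Then the block $b$ containing $u$ is active, and $u+f_b\in X_s$ for one of the isometries $s$ counted by $w(b+f_b)$. Thus $u+J\subseteq X_s+J-f_b$. Let $U$ be the union of the sets $u+J$ over all such $u$. By \eqref{eq:folner} and \eqref{eq:weights}, we have $|U|\,\delta^n\le\ell\mu(Y)/2$. Colour the cell containing a point $p$ by $\lfloor p_1/\eps\rfloor$ modulo $\ell$. Every set $u+J$ contains all $\ell$ colours, so the smallest colour class of $U$ can serve as $Z(x)$.
\end{proof}

\emph{Mark} each cell independently with probability $1/2$. Call a cell $u$ \emph{full} if it is marked or if no cell of $u+H$ is marked. Since $0\in H$, every pattern contains a full cell. Let $B$ be the union of the closures of the full cells in $D$. As $H\subseteq[0,\frac12]e_1$, the set $B-H$ contains $[0,\frac12]\times[0,1]^{n-1}$. So $4\ell\le k$ translates of $B$ cover $D$.

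Fix $S$ and $Y$ as in the claim. Call $x$ \emph{good} if the unmarked cells of $X(x)+H$ are exactly those of $X(x)\setminus Z(x)$. Since $X(x)\setminus Z(x)$ contains no pattern, none of its cells is then full. The set $X(x)+H$ has $O(1)$ cells, so the probability that $x$ is good is bounded below independently of $\delta$, $S$ and $x$.

The cells of $X(x)+H$ lie within distance $O(\delta)$ of the $O(1)$ points $s.(x+v)+h$, where $s\in S$, $h\in H$ and $v$ is the centre of one of the balls of $Y$. Hence, for given $x$, the points $x'$ for which $X(x')+H$ meets $X(x)+H$ can be covered by $O(1)$ balls of radius $O(\delta)$. We can therefore choose $\Omega(\delta^{-n})$ points $x\in[\frac19,\frac29]^n$ whose sets $X(x)+H$ are pairwise disjoint. The probability that none of them is good is $\exp(-\Omega(\delta^{-n}))$.

There is a set $\mathcal N$ of $\delta^{-O(1)}$ isometries such that every isometry $s$ with $s.D\cap D\ne\emptyset$ is within $\delta$ of a member of $\mathcal N$, uniformly on $D$. It has $\delta^{-O(1)}$ subsets of size at most $m$. Also, $\mu(B)\ge1/3$ with probability tending to $1$ as $\delta\to0$. So we can fix $\delta$ and a marking such that $\mu(B)\ge1/3$ and every non-empty $S\subseteq\mathcal N$ with $|S|\le m$ has a good point in $[\frac19,\frac29]^n$. Let $A:=[0,\mu(B)]\times[0,1]^{n-1}$. Three translates of $A$ cover $D$.

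Suppose that, up to null sets, $A$ and $B$ are measurably equidecomposable with at most $m$ pieces. Approximate the isometries used by a set $S\subseteq\mathcal N$, and take the corresponding $Y$ and a good point $x$. Then $x+Y\subseteq A$. The image of $x+Y$ under the equidecomposition has measure $\mu(Y)>0$. Up to a null set, it lies in the full cells of $X(x)$, and these belong to $Z(x)$. This contradicts $|Z(x)|\,\delta^n\le\mu(Y)/2$.
\end{proof}

\section{Proof of Theorem~\ref{th:interior}}\label{se:interior}

On $D\times[k]$, let $\mu$ denote the product of Lebesgue measure and counting measure. Suppose that every $j\in[k]$ is given a list of at most $\Delta$ pairs $(g,l)$, where $g$ is an isometry and $l\in[d]$. For $Y\subseteq D\times[k]$, put
$$N(Y):=\{(g.x,l): (x,j)\in Y,\ (g,l)\text{ is on the list of }j,\ g.x\in D\}\subseteq D\times[d].$$
We call the lists a \emph{$(k,d)$-condenser of degree $\Delta$} if $\mu(N(Y))\ge\mu(Y)$ for all measurable $Y$ with $\mu(Y)\le1$. Condensers can be composed, and their degrees then multiply.

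\begin{lemma}\label{lm:condense}
Let $\theta:=1/(4n)$. There are constants $k_0$ and $\Delta$ such that for every $k>k_0$ there is a $(k,k')$-condenser of degree $\Delta$ with $k'\le k^{1-\theta/2}$.
\end{lemma}

\begin{proof}
Let $k$ be large, $d:=\lceil k^{1-\theta}\rceil$ and $s:=k^{1-2\theta}$. We first find non-empty sets $T_1,\dots,T_k\subseteq[d]$, each of size at most $12n$, such that
\begin{equation}\label{eq:gadget}
|\{j: T_j\subseteq W\}|\le|W|\qquad\text{for all }W\subseteq[d]\text{ with }|W|\le s.
\end{equation}
Let each $T_j$ consist of $12n$ independent uniform elements of $[d]$. For given $j$ and $W$, the probability that $T_j\subseteq W$ is at most $(s/d)^{12n}\le k^{-3}$. So \eqref{eq:gadget} fails with probability at most $\sum_{w\ge1}k^w\,k^{w+1}\,k^{-3(w+1)}<1$.

Apply Lemma~\ref{lm:spread} with $q\ge k^{4\theta}$, $q=O(k^{4\theta})$. Extend $g_{ij}$ to all $j\in[k]$ with period $q$, and let $g_{0j}$ be the identity. Let the list of $j$ consist of all pairs $(v^{-1}g_{ij},l)$ with $0\le i\le n$, $v\in V$ and $l\in T_j$.

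Let $Y\subseteq D\times[k]$ be measurable and suppose that $Z:=N(Y)$ has measure at most $1$. We show that $\mu(Y)\le C_1\mu(Z)$ for an integer constant $C_1$. Put
$$Z_y:=\{l:(y,l)\in Z\}\qquad\text{and}\qquad H:=\{y\in D:|Z_y|>s\}.$$
Then $\mu(H)\le\mu(Z)/s\le k^{-5/6}\le c_0q^{-n/2}$, because $q^{n/2}=O(k^{1/2})$. Let $H=H_1\sqcup\dots\sqcup H_n$ be the partition from Lemma~\ref{lm:spread}.

Consider first those $(x,j)\in Y$ for which $y:=v^{-1}g_{ij}.x$ lies in $D\setminus H$ for some $i$ and $v$. For them $T_j\subseteq Z_y$. By~\eqref{eq:gadget}, the set of all pairs $(y,j)$ with $y\in D\setminus H$ and $T_j\subseteq Z_y$ has measure at most $\mu(Z)$. For fixed $i$ and $v$, the map $(x,j)\mapsto(y,j)$ preserves measure. So these elements of $Y$ have measure at most $(n+1)|V|\,\mu(Z)$.

Every other $(x,j)\in Y$ has $x\in H$ and $g_{ij}.x\in V.H$ for all $i$. By \eqref{eq:spread} and the Cauchy--Schwarz inequality, these elements have measure at most
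\begin{align*}
\Big\lceil\frac kq\Big\rceil\sum_{i=1}^n\sum_{j=1}^q\mu(g_{ij}.H_i\cap V.H)
&\le\frac{2k}q\cdot8n\sqrt{q\mu(H)}\,\sqrt{|V|\mu(H)}\\
&\le16n\sqrt{|V|}\,s\,\mu(H)\ \le\ 16n\sqrt{|V|}\,\mu(Z).
\end{align*}

Thus $\mu(Y)\le C_1\mu(Z)$. Finally, replace every $l\in[d]$ by $C_1$ copies, and put all copies on each list where $l$ occurred. This multiplies $\mu(N(Y))$ by $C_1$, so it gives a $(k,C_1d)$-condenser of bounded degree. For large $k$ we have $C_1d\le k^{1-\theta/2}$.
\end{proof}

\begin{prop}\label{pr:compress}
There is $\eta\in(0,1)$ with the following property. If a cube $D'$ is a union of $k\ge3$ translates of $D$, then there is a set $S_0$ of at most $k(\log k)^{O(1)}$ isometries such that $\mu(S_0.Y\cap D)\ge2^n\mu(Y)$ for all measurable $Y\subseteq D'$ with $\mu(Y)\le\eta$.
\end{prop}

\begin{proof}
Composing $O(\log\log k)$ condensers from Lemma~\ref{lm:condense}, we get a $(k,k_0)$-condenser of degree $(\log k)^{O(1)}$. Let $t_j$ be the translation taking the $j$-th translate back to $D$. Let $S'$ consist of all $gt_j$ such that $g$ occurs on the list of $j$. Then $\mu(S'.Y\cap D)\ge\mu(Y)/k_0$ whenever $Y\subseteq D'$ and $\mu(Y)\le1$. Take $S_0:=Q_mS'$, where $Q_m$ is given by Lemma~\ref{lm:base} for $m:=2^nk_0$.
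\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:interior}]
Scale both sets by the same constant and translate them so that $D\subseteq A\cap B$. Both sets then lie in a cube $D'$ that is a union of $k=O(R^n)$ translates of $D$. Let $\eta$ and $S_0$ be as in Proposition~\ref{pr:compress}.

By Lemma~\ref{lm:greedy}, $O(k)$ translations match $A\setminus D$ with $B\setminus D$, apart from sets $A'$ and $B'$ of the same measure, at most $\eta/2$. It remains to equidecompose $D\cup A'$ and $D\cup B'$. For this we use the set $S$ consisting of the elements of $S_0\cup P_{\eta/2}$ and their inverses.

Hall's condition holds by Lemma~\ref{lm:finite}. A subset of either part of measure at most $\eta$ expands by the factor $2^n$. A subset of larger measure meets $D$ in measure at least $\eta/2$. By Theorem~\ref{th:DE}, its neighbourhood has measure greater than $3/4\ge\mu(D\cup A')/2$. Lemma~\ref{lm:match} now gives the upper bound.

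For the lower bound we may assume that $R$ is large. Choose $\Omega(R^n)$ points at mutual distances at least $6$ in a ball of radius $R-1$. Let $A$ be the union of the concentric unit ball and tiny balls around these points. Let $B$ be a ball of the same measure, so that its radius is between $1$ and $2$. Every piece has diameter at most $4$, and so it meets at most one of the tiny balls.
\end{proof}

\section{Proof of Theorem~\ref{th:ball}}\label{se:ball}

Here $n=3$, and $A$ is the closed ball of volume $1$ centred at the origin. Its radius is $\rho=(3/4\pi)^{1/3}=0.62035\ldots$, so $3/8<\rho^2<1/2$. We compare $A$ and $D$ modulo the lattice
$$\Lambda:=\Z^3\cup\big(\Z^3+(\tfrac12,\tfrac12,\tfrac12)\big),$$
which has covolume $1/2$. Let $\E$ denote the mean over $\R^3/\Lambda$. The \emph{density} of a $\Lambda$-periodic set $Y$ is $\E\one_Y$.

\subsection{An expander on the torus}

Let
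$$r_0:=\frac17\begin{pmatrix}3&-2&6\\6&3&-2\\-2&6&3\end{pmatrix}\in\SO(3),$$
and let $\mathcal R$ consist of the eight rotations $\sigma r_0^{\pm1}\sigma$, where $\sigma\in\SO(3)$ is diagonal. Put $u_r:=\sigma(1,2,4)^T$ if $r=\sigma r_0\sigma$, and $u_r:=\sigma(1,4,2)^T$ if $r=\sigma r_0^{-1}\sigma$. Then
\begin{equation}\label{eq:rank}
7r\equiv3\,u_r\,u_{r^{-1}}^T\pmod7\qquad\text{for all }r\in\mathcal R.
\end{equation}
The vectors $u_r$ represent the eight points of the conic $u\cdot u=0$ in the projective plane over $\mathbb F_7$. The matrix $7r$ has odd row sums, so it maps $\Lambda$ into itself. By \eqref{eq:rank} it has rank one modulo $7$. Hence $\Lambda$ has index $7$ in the lattice $\Lambda+r\Lambda$.

The next lemma is Tanner's inequality~\cite{Ta} for these rotations.

\begin{lemma}\label{lm:torus}
Let $\tau_r\in\R^3$ for $r\in\mathcal R$. Let $Y$ and $Z$ be measurable $\Lambda$-periodic sets, of densities $y$ and $z$, with $(rY+\tau_r)\cap Z=\emptyset$ for all $r\in\mathcal R$. Then $16yz\le7(1-y)(1-z)$.
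\end{lemma}

\begin{proof}
The dual lattice $\Lambda^*$ lies in $\Z^3$. Consider the multigraph on $\Lambda^*\setminus\{0\}$ that joins $\xi$ to $r\xi$ whenever $r\in\mathcal R$ and $r\xi\in\Lambda^*$. We claim that its adjacency operator has norm at most $2\sqrt7$.

Write $\xi=7^{\nu(\xi)}\xi_0$ with $\xi_0\in\Z^3\setminus7\Z^3$. Call $r$ \emph{exceptional} for $\xi$ if $u_{r^{-1}}\cdot\xi_0\equiv0\pmod7$. A line meets the conic in at most two points, so at most two rotations are exceptional. If $\xi_0$ lies on the conic, then this line is a tangent and only one rotation is exceptional.

Let $r\xi\in\Lambda^*$. By~\eqref{eq:rank}, we have $\nu(r\xi)\ge\nu(\xi)-1$. Equality holds exactly when $r$ is not exceptional, and then $(r\xi)_0$ lies on the conic. Applying this to $r^{-1}$ and $r\xi$, we see that $\nu(r\xi)\le\nu(\xi)+1$, with equality only if $\xi_0$ lies on the conic. Therefore
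$$\sum_{r:\ r\xi\in\Lambda^*}7^{(\nu(r\xi)-\nu(\xi))/2}\le\max\Big(\frac6{\sqrt7}+2,\ \frac7{\sqrt7}+\sqrt7\Big)=2\sqrt7,$$
and the claim follows from the Schur test.

The functions $\one_Y(x)$ and $\one_Z(rx+\tau_r)$ are periodic under the lattice $\Lambda\cap r^{-1}\Lambda$, and their product is zero. By Parseval's identity,
$$yz\le\sum_{\xi\ne0:\ \xi,\,r\xi\in\Lambda^*}|\widehat{\one_Y}(\xi)|\,|\widehat{\one_Z}(r\xi)|.$$
Summing over $r$, we get $8yz\le2\sqrt7\sqrt{y(1-y)z(1-z)}$, as required.
\end{proof}

\subsection{The ball modulo the lattice}

Let $M(x):=|A\cap(x+\Lambda)|$, so that $\E M=2$. Let $p_i$ be the density of $\{M=i\}$.

\begin{lemma}\label{lm:mult}
For every $x$ we have $1\le M(x)\le4$ and $|A\cap(x+\frac12\Z^3)|\ge5$. Moreover, $p_1=p_3+2p_4<0.302$ and $p_4<0.101$.
\end{lemma}

\begin{proof}
The squared distances from a point to the two cosets of $\Z^3$ in $\Lambda$ add up to at most $3/4<2\rho^2$. So $M\ge1$. Among any three points of $\Z^3$, two are at distance at least $\sqrt2>2\rho$. So $M\le4$.

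For the second assertion, it is enough to find five points of $\Z^3$ at squared distance at most $3/2$ from a given point $x$. By symmetry, let $\frac12\ge x_1\ge x_2\ge x_3\ge0$. The points $0,e_1,e_2,e_3$ qualify. If $x_3\ge1/3$, then so does $e_1+e_2$. Otherwise
$$|x-e_1-e_2|^2+|x+e_3|^2\le3-2x_3+6x_3^2\le3,$$
so $e_1+e_2$ or $-e_3$ qualifies.

If $|v|=t\le2\rho$, then $A\cap(A+v)$ has volume $\lambda(t):=1-3t/(4\rho)+\pi t^3/12$. The non-zero vectors of $\Lambda$ shorter than $2\rho$ are eight of length $\sqrt3/2$ and six of length $1$. We have $\lambda(\sqrt3/2)<0.12303$ and $\lambda(1)<0.05281$. Hence
$$\E[M(M-1)]=2\big(8\lambda(\sqrt3/2)+6\lambda(1)\big)<2.603.$$
From $\E M=2$ we get $p_1=p_3+2p_4$, and so
$$2(p_1+p_4)=\E(M-2)^2=\E[M(M-1)]-2<0.603.$$
As $p_1\ge2p_4$, both bounds follow.
\end{proof}

\subsection{Finishing the proof}

By Steiner's formula, the Minkowski sum $D-A$ has volume $2+6\rho+3\pi\rho^2<9.35$. The lattices $\Lambda+r\Lambda$ and $\frac12\Z^3$ have covolumes $1/14$ and $1/8$. By averaging, we can choose vectors $\tau_r$ and $\tau$ such that $D-A$ contains at most $130$ points of $\tau_r+\Lambda+r\Lambda$ and at most $74$ points of $\tau+\frac12\Z^3$. Let $S$ consist of the following isometries.
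\begin{enumerate}[(a),nosep]
\item The maps $x\mapsto rx+v$ with $r\in\mathcal R$ and $v\in(\tau_r+\Lambda+r\Lambda)\cap(D-A)$.
\item The maps $x\mapsto x+v$ with $v\in(\tau+\frac12\Z^3)\cap(D-A)$.
\item $48$ isometries for the three faces that form $E:=D\setminus[0,1)^3$. Cover $E$ by six $1\times\frac12$ rectangles. Their diagonals are shorter than $2\rho$. For each rectangle take eight isometries whose inverses move it into $A$, so that all $48$ images lie in distinct parallel planes.
\end{enumerate}
Thus $|S|\le8\cdot130+74+48=1162$. We apply Lemma~\ref{lm:match} to the graph $G_S$ with parts $A$ and $D$. By~(a), points $x\in A$ and $x'\in D$ are adjacent whenever $r(x+\Lambda)+\tau_r$ meets $x'+\Lambda$ for some $r\in\mathcal R$.

\smallskip\noindent\emph{Hall's condition.}
Let $X$ be a union of $t$ cosets of $\Lambda$, where $t$ is finite. Then $X':=\bigcup_r(rX+\tau_r+\Lambda)$ is a finite union of cosets. Apply Lemma~\ref{lm:torus} to the $\eps$-neighbourhood of $X$ and the complement of the $\eps$-neighbourhood of $X'$. Letting $\eps\to0$, we see that $X'$ has at least $16t/7$ cosets. The same holds in the opposite direction.

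Every coset has between one and four points in $A$, and exactly two in $[0,1)^3$. So $|N_S(F)|\ge\frac87|F|$ for every finite subset $F$ of the part $A$ or of $D\setminus E$. For an arbitrary finite subset $F$ of the part $D$, the isometries (c) then give
$$|N_S(F)|\ge\max\big(\tfrac87|F\setminus E|,\ 8|F\cap E|\big)\ge|F|.$$

\smallskip\noindent\emph{Expansion.}
Let $Y_0\subseteq A$ and $Z_0\subseteq D$ be measurable sets with no edges between them. Let $Y:=Y_0+\Lambda$ and $Z:=Z_0+\Lambda$ have densities $y$ and $z$, and put $a:=\mu(A\cap Y)=\frac12\E[M\one_Y]$. Then $\mu(Y_0)\le a$ and $\mu(Z_0)\le z$. We show that
\begin{equation}\label{eq:goal}
1-a-z\ge\min(a,z)/250.
\end{equation}
Taking one of $Y_0,Z_0$ to be the complement of the neighbourhood of the other, we then obtain \eqref{eq:LN} with $c=1/250$.

Lemma~\ref{lm:torus} gives $z\le7(1-y)/(7+9y)$, that is,
$$1-y-z\ge h(y):=\frac{9y(1-y)}{7+9y}.$$

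\smallskip\noindent\textbf{Case 1.} $y\le0.6$. By Lemma~\ref{lm:mult},
$$a-y=\tfrac12\E[(M-2)\one_Y]\le\varphi(y):=\min\Big(y,\ \frac{y+0.101}2,\ 0.151\Big).$$
The function $h$ is concave, and $\varphi$ is linear between the points $0$, $0.101$, $0.201$ and $0.6$. We have $h(0.101)>0.1033$, $h(0.201)>0.164$ and $h(0.6)>0.174$. Hence $h\ge1.02\,\varphi$ on $[0,0.6]$. On this interval $y\le4\varphi(y)$, so $a\le5\varphi(y)$. Therefore $1-a-z\ge0.02\,\varphi(y)\ge a/250$.

\smallskip\noindent\textbf{Case 2.} $y>0.6$. Then $1-y\ge12.4z/7$. Because of the translations (b), the set $Z':=Z-\tau+\frac12\Z^3$ is disjoint from $Y$. Its density is at least $z$. The lattice $\Lambda$ has index $4$ in $\frac12\Z^3$, so by Lemma~\ref{lm:mult} the average of $M$ on every coset of $\frac12\Z^3$ is at least $5/4$. Since $M\ge1$ everywhere,
$$1-a=\tfrac12\E[M(1-\one_Y)]\ge\tfrac12\big(1-y+\E[(M-1)\one_{Z'}]\big)\ge\frac12\Big(\frac{12.4}7+\frac14\Big)z\ge1.01\,z.$$

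This proves \eqref{eq:goal}, and Theorem~\ref{th:ball} follows from Lemma~\ref{lm:match}.\qed

\section{Concluding remarks}\label{se:end}

Theorem~\ref{th:main} is sharp up to a constant factor, but in Theorem~\ref{th:interior} we have determined only the exponent. We do not know whether $O(R^n)$ pieces always suffice there. The logarithmic factor arises solely from composing the condensers in Proposition~\ref{pr:compress}.

The number in Theorem~\ref{th:ball} is unlikely to be close to the truth. At least four pieces are needed, since a piece has diameter less than $\sqrt2$ and so contains at most two vertices of the unit cube. It would be interesting to narrow this gap.

\end{document}
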